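# A short proof that the quasiconformally extendible non-overlapping maps into a Riemann surface form a complex Banach manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radnell and Schippers proved that the $n$-tuples of non-overlapping, quasiconformally extendible conformal maps of the disc into a Riemann surface form a complex Banach manifold. We derive their theorem, with the same complex structure, from one integral estimate along line segments. The estimate shows both that the model space is open in its Banach space and that it embeds holomorphically in the disc algebra. The changes of chart are then holomorphic by the chain rule. The proof uses no Teichmüller theory and no holomorphy criterion beyond the definition.

## 1. The theorem and earlier work

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary, and $\overline B(a,r)$ the closed disc with centre $a$ and radius $r$. We use two Banach spaces:

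- $X$, the holomorphic functions $v$ on $\mathbb D$ with $\|v\|=\sup_{\mathbb D}(1-|z|^2)|v(z)|<\infty$;
- the disc algebra $A$, the continuous functions on $\overline{\mathbb D}$ that are holomorphic in $\mathbb D$, with norm $\|\cdot\|_\infty$.

A map from an open subset of a Banach space into a Banach space is *holomorphic* if it is complex Fréchet differentiable at every point.

Let $\mathcal O_{qc}\subset A$ be the set of univalent maps $f:\mathbb D\to\mathbb C$ with $f(0)=0$ that extend to quasiconformal homeomorphisms of $\mathbb C$. Put
$$Pf=f''/f',\qquad \chi(f)=(Pf,\,f'(0))\in X\oplus\mathbb C .$$
Here $Pf\in X$ by the classical bound $\|Pf\|\le6$ for univalent maps. The map $\chi$ is injective, since $\chi(f)$ determines $f'$ and $f(0)=0$.

Let $\Sigma$ be any Riemann surface with distinct points $p_1,\dots,p_n$. Let $\mathcal O_{qc}(\Sigma)$ be the set of $n$-tuples $\phi=(\phi_1,\dots,\phi_n)$ of injective holomorphic maps $\mathbb D\to\Sigma$ such that $\phi_i(0)=p_i$, each $\phi_i$ extends quasiconformally to a neighbourhood of $\overline{\mathbb D}$, and the sets $\phi_i(\overline{\mathbb D})$ are pairwise disjoint.

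An *$n$-chart* $\zeta$ consists of pairwise disjoint open sets $U_i\ni p_i$ and injective holomorphic maps $\zeta_i:U_i\to\mathbb C$ with $\zeta_i(p_i)=0$. Put
$$V_\zeta=\{\phi\in\mathcal O_{qc}(\Sigma):\phi_i(\overline{\mathbb D})\subset U_i\text{ for all }i\},\qquad T_\zeta(\phi)=(\zeta_i\circ\phi_i)_{i=1}^n .$$

**Theorem** (Radnell–Schippers [RS1, Theorems 3.1 and 3.11]). *The set $\chi(\mathcal O_{qc})$ is open in $X\oplus\mathbb C$, so $\chi$ makes $\mathcal O_{qc}$ a complex Banach manifold. The maps $T_\zeta$ form a holomorphic atlas that makes $\mathcal O_{qc}(\Sigma)$ a Hausdorff complex Banach manifold modelled on $\mathcal O_{qc}^{\,n}$.*

The charts in [RS1] are restrictions of the $T_\zeta$ to open subsets, so this is the same complex structure. The larger chart domains appear in [RS2].

### The known proof

The proof in [RS1] has three analytic steps.

1. **Openness of $\chi(\mathcal O_{qc})$.** This is deduced from Bers's embedding of the universal Teichmüller curve [B] and results of Teo [T]. Openness in the pre-Schwarzian norm is also known from Astala–Gehring [AG] and Zhuravlev [Z].
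2. **Control of boundary values.** Convergence in $\mathcal O_{qc}$ implies uniform convergence on $\overline{\mathbb D}$. This is proved by comparing the pre-Schwarzian, Schwarzian and Teichmüller metrics and then using equicontinuity [RS1, 3.3–3.5].
3. **Holomorphy of $f\mapsto h\circ f$.** This is proved by second-derivative estimates along complex lines, the Gâteaux criterion, and Hartogs' theorem in Banach spaces [RS1, Lemma 3.10].

I know of no later, simpler proof. The sequel [RS2] quotes the theorem. The Weil–Petersson analogue [RSS] quotes steps 1 and 2, and treats a relative of step 3 by a weak-holomorphy criterion.

### What is new

The contribution is the proof. Steps 1 and 2 both follow from Lemma 1 below, whose proof is a Cauchy estimate and a Gamma integral. Step 2 comes out in a stronger form: the inclusion $\mathcal O_{qc}\to A$ is *holomorphic*. This reduces step 3 to the chain rule. No result of [RS1], [B], [T], [AG] or [Z] is used.

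Two ideas are borrowed. Passing between Hölder continuity and growth of the derivative goes back to Hardy and Littlewood. Proving injectivity by comparison with a similarity chosen for each pair of points is the method of Martio and Sarvas [MS]; see also [G].

### Background used

Besides uniformization, which supplies coordinates on $\Sigma$ as in [RS1], we use two textbook facts about plane quasiconformal maps. Each concerns a single map and involves no norm or topology on a space of maps.

**(H) Hölder distortion** ([LV, Chapter II], [AIM, §3.10]). *If $F:\mathbb C\to\mathbb C$ is quasiconformal, there are $C\ge1$ and $0<\alpha\le1$ such that, for all $z\neq w$ and all $x,y\in\overline B(z,|z-w|)$,*
$$|F(x)-F(y)|\le C\left(\frac{|x-y|}{|z-w|}\right)^{\alpha}|F(z)-F(w)| .$$

After affine changes of variable, this says that the $K$-quasiconformal maps of $\mathbb C$ fixing $0$ and $1$ are uniformly Hölder on $\overline{\mathbb D}$.

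**(E) Extension** ([LV, §II.8]; criterion (b) is due to Ahlfors [Ah]). *Let $g\in A$ be injective on $\overline{\mathbb D}$. Then $g$ extends to a quasiconformal homeomorphism of $\mathbb C$ if either of the following holds:*

*(a) $g$ extends quasiconformally to a neighbourhood of $\overline{\mathbb D}$;*

*(b) for some constant $H$, any two distinct points $a,a'\in g(\mathbb T)$ are joined by an arc of $g(\mathbb T)$ of diameter at most $H|a-a'|$.*

The extension is often stated on the sphere. To make it fix $\infty$, precompose it with a suitable diffeomorphism of the sphere that is the identity on $\overline{\mathbb D}$.

## 2. The estimate

Fix $f\in\mathcal O_{qc}$, and let $C,\alpha$ be the constants in (H) for an extension of $f$. For $v\in X$ put
$$b(u)=\int_0^u v(\xi)\,d\xi,\qquad f_v(u)=\int_0^u f'(\xi)e^{b(\xi)}\,d\xi,\qquad M=\frac{3C}{\alpha},\qquad q=\frac{3\|v\|}{\alpha}.$$
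Then $f_v(0)=0$, $f_v'(0)=f'(0)$ and $Pf_v=Pf+v$.

For distinct $z,w\in\overline{\mathbb D}$ put
$$r=\tfrac12|z-w|,\qquad m=(1-r)z,\qquad S=\overline{\mathbb D}\cap\overline B(z,2r),\qquad \Delta=|f(z)-f(w)|>0 .$$
The set $S$ is convex and contains $z$ and $w$. Since $|m|\le1-r$ and $|m-z|\le r$,
$$\overline B(m,r)\subset S\subset\overline B(m,3r).\tag{1}$$

**Lemma 1.** *For every $u\in S$ and every integer $k\ge0$,*
$$\int_{[m,u)}|f'(\xi)|\,\frac{|b(\xi)-b(m)|^k}{k!}\,|d\xi|\le M\Delta\,q^k .$$

*Proof.* Parametrize the segment by $\xi_t=tm+(1-t)u$, $0<t\le1$. By (1) and convexity, $|d\xi|\le3r\,dt$ and $\overline B(\xi_t,tr)\subset S$. Cauchy's estimate for $f-f(\xi_t)$ on this disc, together with (H), gives
$$|f'(\xi_t)|\le \frac{C\Delta\,t^{\alpha}}{tr}.$$
Also $1-|\xi_t|\ge tr$, so $|v(\xi_t)|\le\|v\|/(tr)$. Integrating along the segment gives
$$|b(\xi_t)-b(m)|\le3\|v\|\log(1/t).$$
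The integral in the lemma is therefore at most
$$3C\Delta\,\frac{(3\|v\|)^k}{k!}\int_0^1t^{\alpha-1}\log^k(1/t)\,dt=\frac{3C\Delta\,(3\|v\|)^k}{\alpha^{k+1}}=M\Delta\,q^k.\qquad\square$$

## 3. The model space

**Proposition 2.** *The set $\chi(\mathcal O_{qc})$ is open in $X\oplus\mathbb C$, and $\chi^{-1}$ is holomorphic as a map from this set into $A$.*

*Proof.* Fix $f$ as above, and let $\|v\|$ be so small that $q\le1/(8M)$. In particular $q\le\frac12$.

*Step 1: $f_v\in A$, and $v\mapsto f_v$ is differentiable at $v=0$.* Take $z=1$ and $w=-1$, so that $m=0$ and $S=\overline{\mathbb D}$. By Lemma 1, the functions
$$Q_k(v)(u)=\frac1{k!}\int_0^uf'(\xi)\,b(\xi)^k\,d\xi\qquad(u\in\overline{\mathbb D})$$
satisfy $\|Q_k(v)\|_\infty\le M\Delta q^k$. They belong to $A$ by dominated convergence, because the majorant in the proof of the lemma does not depend on $u$. Expanding $e^b$ gives
$$f_v=f+Q_1(v)+\sum_{k\ge2}Q_k(v),$$
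with convergence in $A$. The map $Q_1:X\to A$ is bounded and complex linear, and the last sum has norm $O(\|v\|^2)$. This proves the claim.

*Step 2: $f_v\in\mathcal O_{qc}$.* Now let $z,w\in\overline{\mathbb D}$ be any distinct points, with their associated $m,S,\Delta$. Put $G=e^{-b(m)}f_v$, so that
$$(G-f)'=f'\cdot\bigl(e^{b-b(m)}-1\bigr).$$
Summing Lemma 1 over $k\ge1$ shows that, on $S$, the function $G-f$ differs from its value at $m$ by at most $M\Delta q/(1-q)\le\Delta/4$. Hence
$$\bigl|\,(G(u)-G(z))-(f(u)-f(z))\,\bigr|\le\Delta/2\qquad(u\in S).\tag{2}$$

Taking $u=w$ gives $|G(w)-G(z)|\ge\Delta/2>0$. Thus $f_v$ is injective on $\overline{\mathbb D}$.

By (2) and (H), we also have $|G(u)-G(z)|\le(C+\frac12)\Delta$ for $u\in S$. Comparing these two bounds and cancelling the factor $e^{-b(m)}$, we obtain
$$|f_v(u)-f_v(z)|\le(2C+1)\,|f_v(w)-f_v(z)|\qquad(u\in S).$$
If $z,w\in\mathbb T$, then $S$ contains a shortest arc of $\mathbb T$ joining them. So (E)(b) holds with $H=4C+2$, and $f_v\in\mathcal O_{qc}$.

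*Conclusion.* By Step 2, for all small $v$ and all $c\ne0$, the point $(Pf+v,c)$ lies in $\chi(\mathcal O_{qc})$, and
$$\chi^{-1}(Pf+v,\,c)=\frac{c}{f'(0)}\,f_v .$$
Thus $\chi(f)$ is an interior point of $\chi(\mathcal O_{qc})$. By Step 1, $\chi^{-1}$ is complex differentiable there as a map into $A$. Since $f$ was arbitrary, the proposition follows. $\square$

Give $\mathcal O_{qc}$ the topology and complex structure induced by $\chi$. Proposition 2 says that the inclusion $\mathcal O_{qc}\to A$ is holomorphic. For an open set $W\subset\mathbb C$ containing $0$, put
$$A_W=\{f\in A:f(\overline{\mathbb D})\subset W\},\qquad \mathcal O_W=\mathcal O_{qc}\cap A_W .$$
Since $A_W$ is open in $A$, the set $\mathcal O_W$ is open in $\mathcal O_{qc}$.

**Corollary 3.** *If $h:W\to\mathbb C$ is injective and holomorphic with $h(0)=0$, then $f\mapsto h\circ f$ is a holomorphic map $\mathcal O_W\to\mathcal O_{qc}$.*

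*Proof.* We have $h\circ f\in\mathcal O_{qc}$ by (E)(a). With $p=h''/h'$,
$$\chi(h\circ f)=\bigl(Pf+(p\circ f)\,f',\ h'(0)f'(0)\bigr).$$
The terms $Pf$ and $f'(0)$ are the coordinates of $f$. By Proposition 2, it remains to check that $f\mapsto(p\circ f)f'$ is holomorphic from $A_W$ to $X$.

The map $f\mapsto p\circ f$ is holomorphic from $A_W$ to $A$, because Taylor's formula near the compact set $f(\overline{\mathbb D})$ gives
$$\|p\circ(f+g)-p\circ f-(p'\circ f)\,g\|_\infty=O(\|g\|_\infty^2).$$
The bilinear map $(g_1,g_2)\mapsto g_1g_2'$ is bounded from $A\times A$ to $X$, because $(1-|z|)|g_2'(z)|\le\|g_2\|_\infty$. The chain rule completes the proof. $\square$

## 4. Proof of the theorem

The first assertion is part of Proposition 2. We now check the atlas.

*The sets $V_\zeta$ cover $\mathcal O_{qc}(\Sigma)$.* Given $\phi$, choose quasiconformal extensions $\tilde\phi_i$. For $\rho>1$ close to $1$, the open sets $U_i=\tilde\phi_i(\rho\mathbb D)$ are pairwise disjoint. Each is simply connected and non-compact. By uniformization, each admits an injective holomorphic map $\zeta_i:U_i\to\mathbb C$ with $\zeta_i(p_i)=0$. Then $\phi\in V_\zeta$.

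*Each $T_\zeta$ is a bijection onto an open set.* If $\phi\in V_\zeta$, then $\zeta_i\circ\phi_i\in\mathcal O_{\zeta_i(U_i)}$ by (E)(a). Conversely, if $f_i\in\mathcal O_{\zeta_i(U_i)}$, the maps $\zeta_i^{-1}\circ f_i$ extend quasiconformally near $\overline{\mathbb D}$ and send $\overline{\mathbb D}$ into the disjoint sets $U_i$. They therefore form an element of $V_\zeta$. So $T_\zeta$ is a bijection onto the open set $\prod_i\mathcal O_{\zeta_i(U_i)}\subset\mathcal O_{qc}^{\,n}$.

*The charts are holomorphically compatible.* Let $\eta$ be another $n$-chart, with domains $U_i'$. Then
$$T_\zeta(V_\zeta\cap V_\eta)=\prod_i\mathcal O_{\zeta_i(U_i\cap U_i')}$$
is open. On this set, $T_\eta\circ T_\zeta^{-1}$ is the product of the maps $f_i\mapsto(\eta_i\circ\zeta_i^{-1})\circ f_i$. These are holomorphic by Corollary 3. Exchanging $\zeta$ and $\eta$ shows that the inverse is holomorphic too.

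The $T_\zeta$ thus form a holomorphic atlas. As usual, it determines a unique topology in which the $V_\zeta$ are open and the $T_\zeta$ are homeomorphisms onto their images.

*The topology is Hausdorff.* For $z\in\overline{\mathbb D}$, the evaluation $\phi\mapsto\phi_i(z)\in\Sigma$ is given in a chart by $(f_1,\dots,f_n)\mapsto\zeta_i^{-1}(f_i(z))$. It is holomorphic by Proposition 2, hence continuous. These evaluations separate points and $\Sigma$ is Hausdorff, so $\mathcal O_{qc}(\Sigma)$ is Hausdorff. $\blacksquare$
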